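\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\bfC{{\bf C}}
\def\ii{{\rm i}}
\def\sk{{\sf s}}
\def\mm{{\mathfrak m}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Stochastic equations with delay: the exact Lyapunov spectrum of delayed geometric Brownian motion and the optimal feedback gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the It\^o equation $dy_t=(ay_t+by_{t-r})\,dt+\sigma y_t\,dW_t$, which generates a linear flow on a space of continuous functions $\bfC$. We compute all of its infinitely many Lyapunov exponents, for all values of the parameters. The sum of the first $k$ exponents is given by the logarithmic derivative of a $k\times k$ Wronskian built from the Laplace transform of the lognormal law. It follows that the spectrum is simple, and the region of almost sure stability is determined exactly. As applications we find the best decay rate that a delayed proportional feedback can achieve, and the long run growth rates in a class of nonlinear markets with memory.
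\end{abstract}

\section{Introduction}

The subject of this paper is the scalar stochastic differential equation with delay (SDDE)
\begin{equation}\label{sdde}
\left\{\begin{array}{l}
dy_t=(a\,y_t+b\,y_{t-r})\,dt+\sigma\,y_t\,dW_t,\qquad t\ge0,\\
y_s=x(s),\qquad s\in[-r,0].
\end{array}\right.
\end{equation}
Its state is the segment $X_t=(y_{t+s})_{s\in[-r,0]}$, an element of $\bfC=C([-r,0];\R)$. This is the simplest closed loop with delay and multiplicative noise: it results from the controlled equation
\begin{equation}\label{controlled}
dy_t=(a\,y_t+u_{t-r})\,dt+\sigma\,y_t\,dW_t
\end{equation}
under the feedback $u_t=b\,y_t$. For $b>0$ it is also a Black--Scholes price with memory.

Fuhrman, Masiero and Tessitore \cite{FMT} showed how to obtain optimal feedback laws and hedging strategies for SDDEs on a finite interval. Their theory does not say how a closed loop with memory behaves in the long run. Even for (\ref{controlled}) one would like to know which gains stabilize the system and which gain is best. For $\sigma=0$ the answer is read from the roots of the characteristic equation
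\begin{equation}\label{char}
\lambda=a+b\,e^{-r\lambda},
\end{equation}
see \cite{Ha}. For $\sigma>0$ the real parts of these roots are replaced by Lyapunov exponents $\lambda_1\ge\lambda_2\ge\dots$, whose existence was proved by Mohammed \cite{Mo}. Mohammed and Scheutzow \cite{MS} gave estimates of $\lambda_1$ for (\ref{sdde}) and related equations. The behaviour in mean square is characterized in \cite{AMR}, but it does not determine that of the paths. To our knowledge, none of the $\lambda_k$ has been computed when $b$, $\sigma$ and $r$ are all nonzero.

We compute all of them. Put $\alpha=a-\sigma^2/2$ and $\nu=\sigma^2r$, and define the entire functions
\begin{equation}\label{Phi}
\Phi(z)=\frac1{\sqrt{2\pi\nu}}\int_\R\exp\Big(-e^u-\frac{(u-z)^2}{2\nu}\Big)du,\qquad
\tau_k(z)=\det\Big[\Phi^{(l-1)}\big(z+\ii\pi(2j-k-1)\big)\Big]_{l,j=1}^k.
\end{equation}
Our main result, Theorem \ref{main}, states that for every $k\ge1$ and every real $b\ne0$
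\begin{equation}\label{formula}
\lambda_1+\dots+\lambda_k=k\alpha-\sigma^2\Re\frac{\tau_k'(z)}{\tau_k(z)},
\qquad\text{where }\ \sigma^2e^{z}=(-1)^{k-1}b\,e^{-\alpha r},\quad|\Im z|\le\pi.
\end{equation}
This is the stochastic counterpart of (\ref{char}). No parameter is assumed to be small, and negative feedback, under which the solutions oscillate, is included. We deduce that $\lambda_1>\lambda_2>\dots$, so any amount of noise splits every pair of conjugate roots of (\ref{char}). We also show that a proportional feedback can make (\ref{controlled}) almost surely exponentially stable if and only if
\begin{equation}\label{margin}
\Big(a-\frac{\sigma^2}2\Big)r<\kappa(\sigma^2r),\qquad
\kappa(\nu)=\nu\,\max_{u\in\R}\frac d{du}\log|\Phi(u+\ii\pi)|.
\end{equation}
This replaces the classical condition $ar<1$. We do not treat delay in the diffusion coefficient, and we optimize only over constant gains.

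The proof has three parts. For a difference equation with gamma distributed coefficients we find an explicit invariant measure on the $k$-dimensional spaces of solutions. A passage to the limit gives (\ref{formula}) when $(-1)^{k-1}b>0$. Finally we show that $\lambda_1+\dots+\lambda_k$ is a harmonic function of complex $b$ off a half line, which allows us to reach the opposite sign.

Several of the ideas come from other subjects. The method of steps turns (\ref{sdde}) into the directed polymer of O'Connell and Yor \cite{OY} wound on a cylinder, and our difference equation is the polymer of \cite{CSS,OO} wound in the same way. A link between delay systems and polymers appears in the physics literature, see \cite{PL}. For one polymer on a cylinder see \cite{BD,CGS}. For several non-intersecting polymers there are replica computations \cite{EK} and, on the whole line, stationary measures \cite{BL}. Our invariant density is the exponential of a function that arose in mirror symmetry \cite{EHX,MR}, where determinantal expressions for its integral also occur \cite{HV}. We evaluate the integral as in \cite{OSZ}. For products of $2\times2$ matrices, invariant laws of the same kind and their analytic continuation are found in \cite{LS,MTW}. Complete spectra are classical for isotropic random matrices \cite{Ne}, a symmetry which is absent here. The positivity of exterior powers of delay equations is due to Mallet-Paret and Nussbaum \cite{MN}, and the use of subharmonicity to Craig and Simon \cite{CS}.

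Section \ref{prelim} fixes the notation and lists the known results that we use. Section \ref{discrete} contains Theorem \ref{key} on the difference equation. In Section \ref{exterior} we study the exterior powers of the flow, and in Section \ref{spectrum} we prove (\ref{formula}). Section \ref{control} deals with feedback control. Section \ref{market} treats nonlinear markets with memory of the type considered in \cite{FMT}, and gives an independent proof of (\ref{formula}) for $k=1$ and $b>0$.

\section{Preliminary results}\label{prelim}

\subsection{Notations}

$W$ is a real Wiener process, and the following is assumed throughout.

\begin{hypothesis}\label{hyp}
$a\in\R$, $b\in\R\setminus\{0\}$, $\sigma>0$ and $r>0$.
\end{hypothesis}

We keep $\alpha$ and $\nu$ as above and set $\tau_0=1$, $\psi=\Gamma'/\Gamma$ and $\mathbb S=\{z:|\Im z|<\pi\}$. For a family $g$ of positive variables, $\Pi g$ is their product and $d^\times g=\prod dg_j/g_j$. On $k$-fold products of a vertical line we use the Sklyanin measure
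$$
\sk(ds)=\frac1{(2\pi\ii)^kk!}\prod_{j\ne l}\frac1{\Gamma(s_j-s_l)}\,ds_1\cdots ds_k.
$$
For functions $R,f$ on $1+\ii\R$ we write
$$
I(R)=\int_{(1+\ii\R)^k}\prod_lR(s_l)\,\sk(ds),\qquad
\langle f\rangle_R=\frac1{I(R)}\int_{(1+\ii\R)^k}\sum_jf(s_j)\prod_lR(s_l)\,\sk(ds).
$$

\begin{lemma}\label{tau}
Let $R_z(s)=\Gamma(s)e^{-sz+\nu s^2/2}$. Then $\tau_k(z)=C_kI(R_z)$ for a constant $C_k\ne0$. Moreover $\tau_k\not\equiv0$, $\overline{\tau_k(z)}=\pm\tau_k(\bar z)$, and
\begin{equation}\label{jacobi}
\tau_{k+1}(z)\tau_{k-1}(z)=\tau_k'(z+\ii\pi)\tau_k(z-\ii\pi)-\tau_k(z+\ii\pi)\tau_k'(z-\ii\pi).
\end{equation}
\end{lemma}

\begin{proof}
Mellin inversion for $\exp(-e^u)$ gives
\begin{equation}\label{mellin}
\Phi(z)=\frac1{2\pi\ii}\int_{1+\ii\R}R_z(s)\,ds.
\end{equation}
By Andr\'eief's identity, $\tau_k(z)$ is a nonzero constant times the integral of
$$\det[(-s_m)^{l-1}]\;\det[e^{-\ii\pi(2j-k-1)s_m}]\;\prod_mR_z(s_m).$$
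The product of these two Vandermonde determinants is a nonzero multiple of $\prod_{j<l}(s_j-s_l)\sin\pi(s_j-s_l)$. Since $1/(\Gamma(s)\Gamma(-s))=-\pi^{-1}s\sin\pi s$, the first claim follows. By (\ref{mellin}) and uniqueness of Fourier transforms, the $k$ translates of $\Phi$ in (\ref{Phi}) are linearly independent. They are analytic, so their Wronskian is not identically zero. The symmetry follows from $\overline{\Phi(z)}=\Phi(\bar z)$. Finally, (\ref{jacobi}) is the Desnanot--Jacobi identity for the last two rows and the two outer columns of $\tau_{k+1}$.
\end{proof}

\subsection{The Lyapunov exponents}

The solution of (\ref{sdde}) is defined path by path, for all $x\in\bfC$ at once, by
\begin{equation}\label{pathwise}
y_t=e^{\alpha t+\sigma W_t}w_t,\qquad w_t=x(0)+b\int_0^te^{-\alpha s-\sigma W_s}y_{s-r}\,ds.
\end{equation}
For $n\ge1$ and $s\in[0,r]$ we have
$$
\dot w_{nr+s}=c\,q_n(s)\,w_{(n-1)r+s},\qquad c=be^{-\alpha r},\qquad q_n(s)=e^{\sigma(W_{(n-1)r+s}-W_{nr+s})}.
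$$
The sequence $(q_n)$ is stationary and $1$-dependent. Let $\mm=\delta_0+ds$ on $[0,r)$ and $\mathcal H=L^2(\mm)$. We encode the $n$-th segment of $w$ by $f_n\in\mathcal H$, where $f_n(0)=w_{nr}$ and $f_n(s)=\dot w_{nr+s}$ for $s>0$. Then $f_n=M_nf_{n-1}$, with
$$
M_n=D_nV,\qquad (Vf)(s)=\int_{[0,s^*]}f\,d\mm,\qquad 0^*=r,\quad s^*=s\ \text{ for }s>0.
$$
Here $D_n$ multiplies by $1$ at the point $0$ and by $c\,q_n(s)$ at $s>0$. The operators $M_n$ are compact.

For every \emph{complex} $c$, Kingman's theorem gives the almost sure limit
\begin{equation}\label{Lambda}
\Lambda_k(c)=\lim_n\frac1n\log\|{\wedge^k}(M_n\cdots M_1)\|=\inf_n\frac1n\,\E\log\|{\wedge^k}(M_n\cdots M_1)\|.
\end{equation}
We set $\Lambda_0=0$. The sequence $k\mapsto\Lambda_k(c)$ is concave, and $\Lambda_k(c)\le k(C+\log^+|c|)$. The terms in the infimum are subharmonic in $c$ and decrease along $n=2^j$. Hence $\Lambda_k$ is subharmonic, unless it is identically $-\infty$.

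The map $x\mapsto f_0$ is bounded from $\bfC$ to $\mathcal H$ and has dense range. The exponential growth rate of $|X_t|_\bfC$ equals $\alpha$ plus $1/r$ times that of $\|f_n\|$. Ruelle's multiplicative ergodic theorem \cite{Ru} therefore gives the following description of the spectrum. Define $\lambda_k$ by
\begin{equation}\label{deflambda}
\lambda_1+\dots+\lambda_k=k\alpha+r^{-1}\Lambda_k(be^{-\alpha r}).
\end{equation}
Almost surely, the limit $\lambda(x)=\lim_tt^{-1}\log|X_t|_\bfC$ exists for all $x\in\bfC$, and for every $\lambda\in\R$ the set $\{x:\lambda(x)<\lambda\}$ is a closed subspace of codimension $\#\{k:\lambda_k\ge\lambda\}$.

\subsection{Total positivity and Whittaker functions}

A matrix is totally nonnegative (TN) if all its minors are nonnegative. We use the following classical facts, see \cite{FZ,Pi}.
\begin{itemize}
\item[(T1)] The path matrix of a planar acyclic network with nonnegative weights is TN, provided the sources and the sinks lie on two complementary arcs of the boundary and are numbered starting from the same end.
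\item[(T2)] Products of TN matrices are TN. A square TN matrix has real nonnegative eigenvalues and is a limit of invertible TN matrices. If $T$ is TN and invertible, then $JT^{-1}J$ is TN, where $J={\rm diag}(1,-1,1,\dots)$.
\item[(T3)] Let $\Delta_{ij}$ be the contiguous minor of order $\min(i,j)$ of a rectangular matrix, with lower right corner $(i,j)$. If all $\Delta_{ij}$ are positive, then all minors are positive.
\end{itemize}

For $\mu\in\mathbb C^k$ and $g\in(0,\infty)^k$, the Whittaker function is
$$
\Psi_\mu(g)=\int\prod_{m=1}^k\Big(\frac{\Pi g^m}{\Pi g^{m-1}}\Big)^{\mu_m}
\exp\Big(-\sum_{1\le j\le m<k}\Big(\frac{g^m_j}{g^{m+1}_j}+\frac{g^{m+1}_{j+1}}{g^m_j}\Big)\Big)\prod_{m<k}d^\times g^m,
$$
where $g^m\in(0,\infty)^m$, $g^k=g$ and $\Pi g^0=1$. The next three results are collected in \cite{OSZ}, where $\mu$ has the opposite sign. The first is due to Stade \cite{St} and the second to \cite{GLO}.
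\begin{itemize}
\item[(W1)] If $\beta>0$ and $\Re(\mu_m+s_l)>0$ for all $m,l$, then
$$
\int e^{-\beta g_1}\Psi_\mu\Psi_s\,d^\times g=\int e^{-\beta/g_k}\Psi_{-\mu}\Psi_{-s}\,d^\times g=\beta^{-\sum_l(\mu_l+s_l)}\prod_{m,l}\Gamma(\mu_m+s_l).
$$
\item[(W2)] Let $Q_\theta(g,g')=(\Pi g'/\Pi g)^\theta\exp(-\sum_{j\le k}g'_j/g_j-\sum_{j<k}g_{j+1}/g'_j)$. If $\Re(\theta+s_l)>0$ for all $l$, then
$\int Q_\theta(g,g')\Psi_s(g')\,d^\times g'=\Psi_s(g)\prod_l\Gamma(\theta+s_l)$.
\item[(W3)] The transform $\hat f(s)=\int f\,\Psi_s\,d^\times g$ defines an isometry of $L^2(d^\times g)$ into $L^2((\ii\R)^k,\sk)$.
\end{itemize}

\section{A result on invariant measures}\label{discrete}

Fix $k\ge1$, $N>2k$ and $\beta,\theta>0$. In this section $n=N-k$. Let $\gamma_m$ be independent variables with density $u^{\theta-1}e^{-u}/\Gamma(\theta)$, and consider the difference equation
\begin{equation}\label{rec}
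y_m=\gamma_m\,y_{m-1}+(-1)^{k-1}\beta\,y_{m-N}.
\end{equation}
It defines a product of independent $N\times N$ matrices. Let $L_k$ be the sum of its first $k$ Lyapunov exponents.

A $k$-dimensional space of solutions is described by vectors $v_1,\dots,v_N\in\R^k$, up to a change of basis. We write $[i_1,\dots,i_k]=\det(v_{i_1},\dots,v_{i_k})$. Let $\mathcal G$ be the set of $(v_1,\dots,v_N)$ for which all these minors with $i_1<\dots<i_k$ are positive, taken modulo $GL_k^+$. We extend the sequence by $v_{j+N}=(-1)^{k-1}\beta v_j$ and set
$$
p_j=[j,\dots,j+k-1],\qquad e_j=\frac{[j,\dots,j+k-2,\,j+k]}{p_j},\qquad \mathcal E=\sum_{j=1}^Ne_j.
$$
Then $p_{j+N}=\beta^kp_j$ and $e_{j+N}=e_j$. The measure $dv_1\cdots dv_N/(p_1\cdots p_N)$ is invariant under $GL_k^+$. We denote by $\omega$ its quotient by Haar measure, a measure on $\mathcal G$.

One step of (\ref{rec}) consists of the \emph{shift} $(v_1,\dots,v_N)\mapsto(v_2,\dots,v_{N+1})$ followed by the \emph{shear} $v_N\mapsto v_N+\gamma v_{N-1}$. Both act on the vector of minors by invertible nonnegative matrices. So (\ref{rec}) defines a Markov chain on $\mathcal G$.

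\begin{theorem}\label{key}
The measure $(p_N/p_{N+1})^\theta e^{-\mathcal E}\omega$ is finite and invariant for this chain. Moreover
$$
L_k=\langle\psi(\theta+\cdot)\rangle_R,\qquad R(s)=\beta^{-s}\,\Gamma(s)\,\Gamma(\theta+s)^{N-1}.
$$
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.} We use the chart of \cite{MR}. For $0\le i\le k$ and $0\le j\le n$ let
$$
\Delta_{ij}=[1,\dots,k-i,\ k-i+j+1,\dots,k+j],\qquad g_{ij}=\Delta_{ij}/\Delta_{i-1,j-1}\quad(i,j\ge1).
$$
Choose $v_1,\dots,v_k$ to be the standard basis and put $A_{ij}=(-1)^{i-1}(v_{k+j})_{k+1-i}$. The minors $[i_1,\dots,i_k]$ are then the minors of $A$, and the $\Delta_{ij}$ are those in (T3). The difference $g_{ij}-A_{ij}$ depends only on the other entries $A_{i'j'}$ with $i'\le i$, $j'\le j$. Hence $g$ maps $\mathcal G$ bijectively onto $(0,\infty)^{kn}$, and $dg=dA$.

Call $m$-th diagonal the family of the $g_{ij}$ with $k+j-i=m$. Its product $\Pi_m$ telescopes:
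\begin{equation}\label{diag}
\Pi_m=\beta^{-(m-n)^+}p_{m+1}/p_1,\qquad0\le m\le N.
\end{equation}
It follows that $\omega=d^\times g$, up to a constant which we normalize to $1$. We claim that
\begin{equation}\label{ladder}
\mathcal E=g_{11}+\sum_{i\le k,\,j<n}\frac{g_{i,j+1}}{g_{ij}}+\sum_{i<k,\,j\le n}\frac{g_{i+1,j}}{g_{ij}}+\frac\beta{g_{kn}}.
\end{equation}
Directly from the definitions, $e_1=g_{11}$ and $e_{n+1}=\beta/g_{kn}$. Let $\Delta_{ij}'$ be $\Delta_{ij}$ with the index $k+j$ raised by one, and let $\Delta_{ij}''$ be $\Delta_{ij}$ with the index $k-i$ raised by one. The three-term Pl\"ucker relation gives
$$
\frac{\Delta'_{ij}}{\Delta_{ij}}-\frac{\Delta'_{i-1,j}}{\Delta_{i-1,j}}=\frac{\Delta_{i-1,j-1}\Delta_{i,j+1}}{\Delta_{ij}\Delta_{i-1,j}}=\frac{g_{i,j+1}}{g_{ij}},\qquad
\frac{\Delta''_{ij}}{\Delta_{ij}}-\frac{\Delta''_{i,j-1}}{\Delta_{i,j-1}}=\frac{\Delta_{i-1,j-1}\Delta_{i+1,j}}{\Delta_{ij}\Delta_{i,j-1}}=\frac{g_{i+1,j}}{g_{ij}},
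$$
where $\Delta'_{0j}=\Delta''_{i0}=0$. The sum of the first identity over $i$ is $e_{j+1}$, for $1\le j<n$. The sum of the second over $j$ is $e_{N-i+1}$, for $1\le i<k$. This proves (\ref{ladder}).

\emph{Step 2: invariance.} The shift preserves $\mathcal E$. It also preserves $dv_1\cdots dv_N/(p_1\cdots p_N)$ and commutes with the unimodular group $GL_k^+$, so it preserves $\omega$. Hence it transforms our measure into $(p_{N-1}/p_N)^\theta e^{-\mathcal E}\omega$.

The shear changes only one of the $\Delta_{ij}$: it adds $\gamma\Delta_{1,n-1}$ to $\Delta_{1n}$. Thus it adds $\gamma$ to $u=g_{1n}/g_{1,n-1}$ and fixes all coordinates other than $g_{1n}$. Let $B=g_{2n}/g_{1,n-1}$, with the convention $g_{2n}=\beta$ if $k=1$. By (\ref{ladder}), $\mathcal E-u-B/u$ does not depend on $g_{1n}$. By (\ref{diag}),
$$
\frac{p_{N-1}}{p_N}=\frac{g_{1,n-1}}\beta\,\frac Bu,\qquad \frac{p_N}{p_{N+1}}=\frac{g_{1,n-1}}\beta\,u.
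$$
So it suffices to check that the convolution of $(B/u)^\theta e^{-u-B/u}d^\times u$ with the law of $\gamma$ is $u^\theta e^{-u-B/u}d^\times u$. This identity is well known (see \cite{LS}). Indeed, the substitution $u\mapsto B/((1+t)u)$ gives
$$
(1+t)^{-\theta}\int_0^\infty(B/u)^\theta e^{-(1+t)u-B/u}\,d^\times u=\int_0^\infty u^\theta e^{-(1+t)u-B/u}\,d^\times u,\qquad t\ge0,
$$
which is the equality of the Laplace transforms.

\emph{Step 3: the total mass.} We show that, for $\theta_1,\dots,\theta_N>-1$,
\begin{equation}\label{mass}
\int_{\mathcal G}\prod_{m=1}^N\Big(\frac{p_{m+1}}{p_m}\Big)^{\theta_m}e^{-\mathcal E}\,d\omega=I\Big(\beta^{-s}\prod_{m=1}^N\Gamma(\theta_m+s)\Big).
\end{equation}
Adding $1$ to every $\theta_m$ multiplies the left side by $\beta^k$. So it is enough to prove the same formula for $\theta_m>0$, with the contour $(\ii\R)^k$ on the right.

The diagonals with $k\le m\le n$ have $k$ entries each. Those with $m\le k$ form a triangular array as in the definition of $\Psi$, and so do those with $m\ge n$. By (\ref{diag}) and (\ref{ladder}), the left side of (\ref{mass}) equals $\int(f_1Q_{\theta_{k+1}}\cdots Q_{\theta_n})\,f_2\,d^\times g$, where $(fQ)(g')=\int f(g)Q(g,g')\,d^\times g$ and
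$$
f_1(g)=e^{-g_1}\Psi_{(\theta_1,\dots,\theta_k)}(g),\qquad
f_2(g)=\beta^{\theta_{n+1}+\dots+\theta_N}e^{-\beta/g_k}\Psi_{-(\theta_N,\dots,\theta_{n+1})}(g).
$$
Both functions are in $L^2$ by (W1). Each $Q_{\theta_m}$ is bounded on $L^2$, since it is dominated by an integrable convolution kernel. For $s\in(\ii\R)^k$, (W1) and (W2) give
$$
(f_1Q_{\theta_{k+1}}\cdots Q_{\theta_n})^{\wedge}(s)=\prod_l\prod_{m\le n}\Gamma(\theta_m+s_l),\qquad
\hat f_2(-s)=\prod_l\beta^{-s_l}\prod_{m>n}\Gamma(\theta_m+s_l).
$$
These integrals converge absolutely, because $|\Psi_s|\le\Psi_0$. Now (W3) yields (\ref{mass}).

\emph{Step 4: the exponent.} Take $\theta_1=\dots=\theta_{N-1}=\theta$ and $\theta_N=0$. Then (\ref{mass}) shows that the invariant measure is finite. Varying $\theta_1$ shows that, under the normalized measure, $\log(p_2/p_1)$ is integrable with mean $\langle\psi(\theta+\cdot)\rangle_R$.

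Start the chain from this law. The vector of minors has strictly positive entries and evolves by nonnegative matrices, so its norm grows at the rate $L_k$. The ratio of this norm to $p_1$ is a stationary sequence. Hence $m^{-1}\log p_1$, evaluated after $m$ steps, tends to $L_k$ in probability. The increments of $\log p_1$ are stationary and distributed as $\log(p_2/p_1)$. By the $L^1$ ergodic theorem, their mean is $L_k$.
\end{proof}

\section{The exterior powers of the flow}\label{exterior}

We return to the operators $M_n$. Fix $k$, and put $\zeta=(-1)^{k-1}c$ and $\ell=2k+1$. We identify $\wedge^k\mathcal H$ with $L^2(\Sigma,\mm^{\otimes k})$, where $\Sigma=\{0\le s_1<\dots<s_k<r\}$. We give $\Sigma$ the topology of the disjoint union of $\{s_1=0\}$ and $\{s_1>0\}$.

A \emph{box} is a set $J_1\times\dots\times J_k$, where $J_1<\dots<J_k$ are disjoint compact intervals of positive length in $(0,r)$, except that $J_1$ may be $\{0\}$. The indicators of boxes span a dense subspace of $L^2(\Sigma)$.

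For $t\in\Sigma$ let $\hat t=t$ if $t_1>0$, and $\hat t=(t_2,\dots,t_k,r)$ if $t_1=0$. Let $\mathcal K$ be the operator with kernel
$$
K(t,s)=1\{s_1\le\hat t_1<s_2\le\hat t_2<\dots<s_k\le\hat t_k\}.
$$
Let $\mathcal K_\delta$ be defined in the same way, but requiring each term of this chain to exceed the previous one by more than $\delta$.

\begin{lemma}\label{kernel}
We have $\wedge^kM_n=G_n\mathcal K$, where $G_n$ is multiplication by $\prod_{j:\,t_j>0}\zeta q_n(t_j)$. For any two boxes $B,B'$ there is $\delta>0$ such that the kernel of $\mathcal K_\delta^{\,\ell}$ exceeds $\delta$ on $B\times B'$.
\end{lemma}

\begin{proof}
The kernel of $\wedge^kV$ is $\det[1\{s_j\le t_i^*\}]$. Subtracting consecutive rows shows that $\det[1\{s_j\le\hat t_i\}]=K(t,s)$. If $t_1=0$, reordering the rows produces the sign $(-1)^{k-1}$. Since $c^k=\zeta^k$ and $(-c)^{k-1}=\zeta^{k-1}$, the first claim follows.

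Think of $k$ particles. In one step each moves strictly to the right, staying strictly behind the old position of the next one. The last particle may go to $r$, and then it reappears at $0$. Any $t$ can be reached from any $s$ in $\ell$ steps, as follows; particles not mentioned move by very small amounts. In each of the first $k$ steps the last particle goes to $r$, so that all particles end up near $0$. In the next $k$ steps they go, rightmost first, to points slightly to the left of $\hat t_k,\dots,\hat t_1$. The final step leads to $\hat t$.

All the constraints are open. Hence the sets where the kernel of $\mathcal K_\delta^{\,\ell}$ exceeds $\delta$ are open, and they increase to $\Sigma\times\Sigma$ as $\delta\downarrow0$. We conclude by compactness.
\end{proof}

We group the factors in blocks of length $\ell$, setting
$$
\mathcal B_n=\wedge^k(M_{n\ell}\cdots M_{(n-1)\ell+1}),\qquad
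\mathcal M_{m,n}=\mathcal B_n\cdots\mathcal B_{m+1},\qquad
P^{B,B'}_{m,n}=\int_B\mathcal M_{m,n}1_{B'}\,d\mm^{\otimes k}.
$$
By Lemma \ref{kernel}, for $n\ge1$, $P^{B,B'}_{0,n}$ is a nonzero polynomial in $\zeta$ of degree at most $kn\ell$, with nonnegative coefficients. The next lemma is in the spirit of the results on planar dimer models in \cite{KOS}.

\begin{lemma}\label{zeros}
All zeros of the polynomial $\zeta\mapsto P^{B,B'}_{0,n}$ lie in $(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $m=n\ell-1$ and $B'=J'_1\times\dots\times J'_k$. Start from $f_0=\sum_j\xi_j1_{J'_j}$ and put $u_i(s)=c^{-i}\int_{[0,s]}f_i\,d\mm$. Then
\begin{equation}\label{steps}
u_0(s)=\sum_j\xi_j\,\mm(J'_j\cap[0,s]),\qquad \dot u_i=q_iu_{i-1}\quad(1\le i\le m),
\end{equation}
and the matching conditions $c\,u_i(0)=u_{i-1}(r)$ hold. Up to a sign and a power of $c$, our polynomial is the determinant of the map $\xi\mapsto(\int u_m\,d\mu_j)_{j\le k}$. Here the $\mu_j$ are the measures $1_Jq_{m+1}\,ds$ for the sides $J$ of $B$, with $\delta_r$ in place of this measure if $J=\{0\}$. We number them from left to right.

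Now drop the matching conditions. Then (\ref{steps}) defines a linear map
$$
(\xi_k,\dots,\xi_1,\ u_1(0),\dots,u_m(0))\ \longmapsto\ \Big(u_0(r),\dots,u_{m-1}(r),\ \int u_m\,d\mu_k,\dots,\int u_m\,d\mu_1\Big),
$$
whose matrix $T$ does not depend on $c$. We claim that $T$ is TN. Replace all integrals by Riemann sums. We obtain the path matrix of a planar network made of $m+1$ horizontal lines, directed to the right, with edges going down from line $i-1$ to line $i$. In the order listed, the sources run leftwards along the top and then down the left side. The sinks run down the right side and then leftwards along the bottom. So the claim follows from (T1).

Let $S$ be the square matrix of order $m+k$ with $S_{i,i+k}=1$ and all other entries zero. The matching conditions say that the first $m$ rows of $T-cS$ annihilate the input vector. The upper right $m\times m$ block of $T$ is strictly lower triangular. Taking a Schur complement, we see that our polynomial equals $\pm\det(T-cS)$ times a power of $c$.

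Suppose that $T$ is invertible. If $c\ne0$ is a zero, then $1/c$ is an eigenvalue of $T^{-1}S$. This matrix is similar to $(-1)^k(JT^{-1}J)S$, and $S$ is TN. By (T2), $(-1)^kc>0$, that is, $\zeta<0$. The case of singular $T$ follows from (T2) and Hurwitz's theorem.
\end{proof}

Let $\zeta>0$ for the moment. Define
$$\eta_n=k\sum_{j=(n-1)\ell+1}^{n\ell}\|\log(\zeta q_j)\|_\infty,$$
so that the kernel of $\mathcal B_n$ lies between those of $e^{-\eta_n}\mathcal K^\ell$ and $e^{\eta_n}\mathcal K^\ell$. Fix a box $B_0$, and let $\delta$ be given by Lemma \ref{kernel} for the pair $B_0,B_0$. For $m<n$ set
$$
Z_{m,n}=\delta\,e^{-\eta_n}P^{B_0,B_0}_{m,n-1}.
$$
The kernel of $\mathcal B_m$ is at least $\delta e^{-\eta_m}1_{B_0\times B_0}$. Therefore
\begin{equation}\label{super}
Z_{l,n}\ge Z_{l,m}Z_{m,n},\qquad|\log Z_{0,n}|\le Cn+\eta_1+\dots+\eta_n.
\end{equation}

\begin{proposition}\label{harmonic}
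There is a holomorphic function $H_k$ on $\mathbb S$, real on $\R$, such that $\Lambda_k(c)=\Re H_k(z)$ whenever $\zeta=\sigma^2e^z$ and $z\in\mathbb S$. For $\zeta>0$,
\begin{equation}\label{sup}
\Lambda_k(c)=\sup_n\frac1{n\ell}\,\E\log Z_{0,n}.
\end{equation}
\end{proposition}

\begin{proof}
For real $z$ let $H_k(z)$ be the right side of (\ref{sup}). By (\ref{super}) and Kingman's theorem, it is finite and is the almost sure limit of $(n\ell)^{-1}\log P^{B_0,B_0}_{0,n}$. For any four boxes, Lemma \ref{kernel} gives $\delta'>0$ with
$$P^{B_1,B_2}_{0,n}\ge\delta'e^{-\eta_1-\eta_n}P^{B_3,B_4}_{1,n-1}.$$
By stationarity, the limit is thus the same for every pair of boxes.

By Lemma \ref{zeros}, the functions $(n\ell)^{-1}\log P^{B,B'}_{0,n}$ are holomorphic in $z\in\mathbb S$, and their imaginary parts are bounded by $k\pi$. Almost surely they converge at all rational points. By Vitali's theorem, $H_k$ extends holomorphically to $\mathbb S$, and almost surely
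\begin{equation}\label{entries}
(n\ell)^{-1}\log|P^{B,B'}_{0,n}|\to\Re H_k(z),\qquad z\in\mathbb S.
\end{equation}
In particular $\Lambda_k(c)\ge\Re H_k(z)>-\infty$.

For the opposite inequality fix $z\in\mathbb S$ and put $a_n=\E\log\|\mathcal M_{0,n}\|$. The variable
$$
Y_n=\log\frac{\|\mathcal B_n\|\,\|\mathcal M_{1,n-1}\|\,\|\mathcal B_1\|}{\|\mathcal M_{0,n}\|}\ge0
$$
has mean $2a_1+a_{n-2}-a_n$. Since $a_n/n$ has a finite limit, there is $C>0$ such that $\E Y_n\le C$ for infinitely many $n$. The operator $\mathcal B_1$ is compact and nonzero. So there is an orthogonal projection $\mathcal P$, onto the span of finitely many indicators of boxes, such that with probability at least $7/8$
$$
\|(1-\mathcal P)\mathcal B_1\|+\|\mathcal B_1(1-\mathcal P)\|\le\tfrac14e^{-4C}\|\mathcal B_1\|.
$$
The same holds for $\mathcal B_n$. For infinitely many $n$, both bounds and the inequality $Y_n\le4C$ hold together with probability at least $1/2$. On that event $\|\mathcal M_{0,n}-\mathcal P\mathcal M_{0,n}\mathcal P\|\le\frac12\|\mathcal M_{0,n}\|$, and hence
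$$
\|\mathcal M_{0,n}\|\le2\|\mathcal P\mathcal M_{0,n}\mathcal P\|\le C'\max|P^{B,B'}_{0,n}|,
$$
the maximum being over a fixed finite set of pairs of boxes. Comparing (\ref{Lambda}) with (\ref{entries}) gives $\Lambda_k(c)\le\Re H_k(z)$.
\end{proof}

For $\zeta>0$, $\Lambda_k$ is now both an infimum and a supremum of quantities that involve a finite time interval. This makes it stable under approximation.

\begin{proposition}\label{approx}
Let $\zeta>0$. For $N>2k$ put $h=r/N$, define $\theta$ by $\psi'(\theta)=\sigma^2h$, and let $\beta=\zeta h\,e^{N\psi(\theta)}$. Let $L_k$ be the corresponding quantity for (\ref{rec}). Then $N(L_k-k\psi(\theta))\to\Lambda_k(c)$ as $N\to\infty$.
\end{proposition}

\begin{proof}
The variables $\varepsilon_m=\log\gamma_m-\psi(\theta)$ have mean $0$, variance $\sigma^2h$ and fourth moment $O(h^2)$. The sequence $w_m=y_m/(\gamma_1\cdots\gamma_m)$ satisfies
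$$
w_m-w_{m-1}=c\,h\,e^{-(\varepsilon_{m-N+1}+\dots+\varepsilon_m)}\,w_{m-N}.
$$
For $s\in((j-1)h,jh]$ and $m=nN+j$, let $q_n^N(s)$ be the exponential in this formula and let $f_n(s)=(w_m-w_{m-1})/h$. Let $f_n(0)=w_{nN}$. Then $f_n=D_n^NV^Nf_{n-1}$. Here $D_n^N$ is built from $q_n^N$, and $V^N$ is $V$ with $s^*$ rounded up to a multiple of $h$. These operators factor through the transition matrices of $(w_m)$ over $N$ steps. So the limit (\ref{Lambda}) for them is $\Lambda_k^N=N(L_k-k\psi(\theta))$.

Clearly $V^N\to V$ in norm. By Donsker's theorem, $(q_1^N,\dots,q_j^N)$ converges in law to $(q_1,\dots,q_j)$ in the uniform norm, for every $j$. By Doob's inequality, the variables $\|\log q_j^N\|_\infty$ are bounded in $L^2$. Fatou's lemma and (\ref{Lambda}) therefore give
$$\limsup_N\Lambda_k^N\le\frac1{n\ell}\,\E\log\|\mathcal M_{0,n}\|\qquad\text{for every }n.$$

The first part of Lemma \ref{kernel} holds for the new operators, with $\hat t$ rounded up. For $h\le\delta$ the resulting kernel dominates that of $\mathcal K_\delta$. Hence (\ref{super}) holds for the corresponding variables $Z^N_{m,n}$, with constants independent of $N$. By superadditivity and uniform integrability,
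$$\Lambda_k^N\ge\frac1{n\ell}\,\E\log Z^N_{0,n}\longrightarrow\frac1{n\ell}\,\E\log Z_{0,n}\qquad\text{for every }n.$$
The result follows from (\ref{Lambda}) and (\ref{sup}).
\end{proof}

\section{The Lyapunov spectrum}\label{spectrum}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and let $k\ge1$. Then $\tau_k$ has no zeros in the closed strip $\overline{\mathbb S}$, and
\begin{equation}\label{complex}
\Lambda_k\big((-1)^{k-1}\sigma^2e^z\big)=-\nu\Re\frac{\tau_k'(z)}{\tau_k(z)},\qquad z\in\overline{\mathbb S}.
\end{equation}
In particular, the Lyapunov exponents of (\ref{sdde}) are finite and are given by (\ref{formula}).
\end{theorem}

\begin{proof}
Let $z$ be real with $\tau_k(z)\ne0$. Let $\zeta=\sigma^2e^z$, and choose $\theta,\beta$ as in Proposition \ref{approx}. Then $h\theta$ and $he^{\psi(\theta)}$ tend to $\sigma^{-2}$. Theorem \ref{key} gives $N(L_k-k\psi(\theta))=\langle f^N\rangle_{R^N}$, where
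$$
f^N(s)=N\big(\psi(\theta+s)-\psi(\theta)\big),\qquad
R^N(s)=\Gamma(s)\,\big(\zeta he^{\psi(\theta)}\big)^{-s}\Big(\frac{\Gamma(\theta+s)}{\Gamma(\theta)}e^{-s\psi(\theta)}\Big)^{N-1}.
$$
Since $N\psi'(\theta)=\nu$, Taylor's formula shows that $f^N(s)\to\nu s$ and $R^N(s)\to R_z(s)$.

To pass to the limit in the integrals we need a dominating function. On $1+\ii\R$ we have $|f^N(s)|\le\nu|s|$. For $t\ge1$ and real $u$,
$$
\Big|\frac{\Gamma(t+\ii u)}{\Gamma(t)}\Big|^2=\prod_{j\ge0}\Big(1+\frac{u^2}{(t+j)^2}\Big)^{-1}\le\exp\Big(-\frac{u^2}{5\max(t,|u|)}\Big),
$$
as one sees by keeping the factors with $j\le\max(t,|u|)$. Taking $t=\theta+1$ we get $|R^N(1+\ii u)|\le C\exp(-\min(u^2,N|u|)/C)$. The density of $\sk$ grows at most exponentially, so dominated convergence applies. By Lemma \ref{tau} and Propositions \ref{harmonic} and \ref{approx},
$$H_k(z)=\langle\nu s\rangle_{R_z}=-\nu\,\tau_k'(z)/\tau_k(z).$$

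By analytic continuation, $\nu\tau_k'+H_k\tau_k=0$ on $\mathbb S$. Since $\tau_k\not\equiv0$, it has no zeros in $\mathbb S$. This holds for every $k$. If $\tau_k$ vanished at one of the points $u\pm\ii\pi$, $u\in\R$, then by symmetry it would vanish at both. By (\ref{jacobi}) we would have $\tau_{k+1}(u)\tau_{k-1}(u)=0$, which is false.

Thus the right side of (\ref{complex}) defines a continuous function of $c\ne0$. It coincides with $\Lambda_k$ off a half line. A subharmonic function is at every point the limit of its averages over small discs, so the two functions coincide on the half line as well. Finally, (\ref{formula}) follows from (\ref{deflambda}).
\end{proof}

Moving the contour in (\ref{mellin}) past the poles $0$ and $-1$ gives $\Phi(z)=1-e^{z+\nu/2}+O(|e^{3z/2}|)$ as $\Re z\to-\infty$ in any horizontal strip. Hence
\begin{equation}\label{small}
\Lambda_1(c)=r\,e^{\nu/2}\,c+o(c)\qquad\text{as }c\to0,\ c\in\R.
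\end{equation}
From now on $H_k=-\nu\tau_k'/\tau_k$ on $\overline{\mathbb S}$, and $n_k(u)=\Im H_k(u+\ii\pi)$ for $u\in\R$.

\begin{corollary}\label{simple}
Under Hypothesis \ref{hyp} we have $\lambda_1>\lambda_2>\dots$. If $(-1)^kb>0$, then
$$
\lambda_k-\lambda_{k+1}=\sigma^2\,\frac{n_k'(u)}{n_k(u)},\qquad u=\log\frac{|b|}{\sigma^2}-\alpha r.
$$
\end{corollary}

\begin{proof}
Let $d_k=2\Lambda_k-\Lambda_{k+1}-\Lambda_{k-1}\ge0$, regarded as a function of $z$ through $c=(-1)^{k-1}\sigma^2e^z$. For $0\le\Im z\le\pi$,
$$d_k(z)=\Re\big(2H_k(z)-H_{k+1}(z-\ii\pi)-H_{k-1}(z-\ii\pi)\big).$$
By (\ref{jacobi}), $\nu|\tau_{k+1}(u)\tau_{k-1}(u)|=2|\tau_k(u+\ii\pi)|^2|n_k(u)|$. So $n_k$ does not vanish, and taking logarithmic derivatives gives the first of the identities
\begin{equation}\label{robin}
d_k(u+\ii\pi)=\nu\,\frac{n_k'(u)}{n_k(u)},\qquad\frac{\partial d_k}{\partial\Im z}(u+\ii\pi)=-2n_k'(u).
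\end{equation}
The second follows from the Cauchy--Riemann equations. The first is the stated formula for the gap.

On $\mathbb S$ the function $d_k$ is superharmonic, so it is either positive or identically zero. In the first case it is also positive on the boundary, by (\ref{robin}) and Hopf's lemma. We exclude the second case by induction on $k$. If $d_k\equiv0$, then $n_k'\equiv0$. So $\Lambda_k$ is of class $C^1$ across the half line, and hence harmonic on $\mathbb C\setminus\{0\}$. For $k=1$ the bound $\Lambda_1\le C+\log^+|c|$ then forces $\Lambda_1$ to be an affine function of $\log|c|$, contrary to (\ref{small}). For $k\ge2$ the subharmonic functions $\Lambda_{k\pm1}$ have a harmonic sum, so both are harmonic on $\mathbb C\setminus\{0\}$. Since $\Lambda_{k-1}(\bar c)=\Lambda_{k-1}(c)$, this gives $n_{k-1}'\equiv0$. By (\ref{robin}), this contradicts $d_{k-1}>0$.
\end{proof}

\begin{remark}
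Since $\partial_\nu\Phi=\frac12\Phi''$, the function $\mu=-\sigma^2\Phi'/\Phi$ solves the Burgers equation
$$\partial_r\mu+\mu\,\partial_z\mu=\tfrac12\sigma^2\partial_z^2\mu,\qquad\mu|_{r=0}=\sigma^2e^z=c.$$
Without the viscous term the solution satisfies $\mu=ce^{-r\mu}$, which is (\ref{char}) for $\mu=\lambda-a$. So the noise enters the characteristic equation as a viscosity. We also note that $\Phi(\log p)$ is the Laplace transform of a lognormal law. The absence of zeros in the cut plane, which is the case $k=1$ above, goes back to Thorin \cite{Th}.
\end{remark}

\section{Application to feedback control}\label{control}

We apply the feedback $u_t=b\,y_t$, $b\ne0$, to (\ref{controlled}), and we wish to minimize the long run cost
$$J(x,b)=\lim_{t\to\infty}\frac1t\log|X_t|_\bfC.$$
We first show that this cost does not depend on the initial history.

\begin{proposition}\label{every}
For every $x\in\bfC\setminus\{0\}$ we have $J(x,b)=\lambda_1$ almost surely.
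\end{proposition}

\begin{proof}
Condition on the increments of $W$ after time $2r$. The states at time $2r$ whose growth rate is less than $\lambda_1$ then form a fixed proper closed subspace. So it suffices to prove that $F(W)=\int_{[r,2r]}y_t\,\mu(dt)$ is almost surely nonzero, for every signed measure $\mu\ne0$.

By (\ref{pathwise}), $F$ is continuous, and it is analytic on every line in path space. Its zero set meets a line in a countable set or in the whole line. It is therefore invariant, up to null sets, under Cameron--Martin translations, and has probability $0$ or $1$.

Suppose the probability is $1$. Then $F$ vanishes on all continuous paths, and by bounded convergence on right-continuous step paths. For such a path, $y$ solves $\dot y=\alpha y+by_{\cdot-r}$ between the jumps and is multiplied by a positive constant at each jump. Let $y^0$ be the solution without jumps. Let $\chi$ be the fundamental solution: $\chi=0$ on $(-\infty,0)$ and $\chi(t)=e^{\alpha t}(1+c(t-r)^+)$ on $[0,2r]$. Since $x\ne0$ and $b\ne0$, there is $s_0\in(0,r)$ with $y^0_{s_0}\ne0$.

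Use the multipliers $1+\kappa_0$ at $s_0$ and $1+\kappa_1$ at $s_1\in(r,2r)$. The coefficients of $\kappa_0\kappa_1$ and of $\kappa_0$ in $F$ must vanish, so
$$
\chi(s_1-s_0)\int_{[s_1,2r]}e^{\alpha t}\mu(dt)=0,\qquad\int_{[r,2r]}\chi(t-s_0)\,\mu(dt)=0.
$$
As $\chi$ has at most one zero in $[0,2r]$, the first relation shows that $\mu$ is concentrated at $r$. The second then gives $\mu=0$, a contradiction.
\end{proof}

\begin{theorem}
The maximum defining $\kappa(\nu)$ in (\ref{margin}) is attained and is positive. If $u^*$ is a maximizer, then the gain $b^*=-\sigma^2e^{u^*+\alpha r}$ is optimal for every $x\ne0$, and
$$J(x,b^*)=a-\frac{\sigma^2}2-\frac{\kappa(\sigma^2r)}r.$$
In particular, some gain makes (\ref{controlled}) almost surely exponentially stable if and only if (\ref{margin}) holds.
\end{theorem}

\begin{proof}
By Proposition \ref{every} we must minimize $\Lambda_1(c)$ over real $c\ne0$. For $c>0$ we have $\Lambda_1(c)>0$, since $\Phi'<0<\Phi$ on $\R$. By (\ref{small}), $\Lambda_1(c)$ is negative for small $c<0$ and tends to $0$ with $c$. For $c\le-1$, concavity in $k$ and Lemma \ref{kernel} with $k=2$ give
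$$2\Lambda_1(c)\ge\Lambda_2(c)\ge\Lambda_2(-1)+\log|c|.$$
So the continuous function $\Lambda_1$ attains a negative minimum on $(-\infty,0)$. By (\ref{complex}), this minimum is $-\kappa(\nu)$.
\end{proof}

\section{Nonlinear equations and application to a market with memory}\label{market}

For $k=1$ the invariant measure can be found directly, and for a whole class of nonlinear equations. Consider a market of the type studied in \cite{FMT}, in which the expected return depends on the recent performance of the asset:
\begin{equation}\label{price}
dS_t=\mu(U_t)\,S_t\,dt+\sigma S_t\,dW_t,\qquad U_t=\log\frac{S_t}{S_{t-r}}.
\end{equation}
Put $F=\mu-\sigma^2/2$ and $G(u)=\sigma^{-2}\int_0^uF$.

\begin{hypothesis}\label{hypmarket}
$\mu\in C^1(\R)$, $\log S$ does not explode for any positive continuous history, and $\exp(G(u)-u^2/2\nu)$ is integrable. We denote by $p$ the probability density proportional to this function.
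\end{hypothesis}

This holds if $\mu$ is bounded and $C^1$. It also holds for $\mu(u)=a+be^{-u}$ with $b>0$, which is equation (\ref{sdde}). The process $\Xi_t=(\log(S_{t-r+s}/S_{t-r}))_{s\in[0,r]}$ is Markov. Let $\mathbb W$ be the law of $\sigma W$ on $[0,r]$.

\begin{theorem}\label{invariant}
Under Hypothesis \ref{hypmarket}, the unique invariant law of $\Xi$ is proportional to $e^{G(\xi(r))}\,\mathbb W(d\xi)$. For every positive continuous history and every continuous $f\in L^1(p\,du)$, we have $T^{-1}\int_0^Tf(U_t)\,dt\to\int fp\,du$ almost surely.
\end{theorem}

\begin{proof}
Start from the proposed law and let $t\le r$. As a reference take the measure under which $\log S$ has the increments of $\sigma W$ on $[-r,t]$. For $s\le t$ put $\sigma B_s=\log(S_s/S_0)$ and $\sigma\tilde B_s=\log(S_{s-r}/S_{-r})$. By Girsanov's theorem, the true law has density proportional to
$$
\exp\Big(G(U_0)+\frac1\sigma\int_0^tF(U_s)\,dB_s-\frac1{2\sigma^2}\int_0^tF(U_s)^2ds\Big).
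$$
Under the reference measure $B$, $\tilde B$ and the increments on $[t-r,0]$ are independent, and
$$U_s=\log(S_0/S_{t-r})+\sigma B_s+\sigma(\tilde B_t-\tilde B_s).$$
We apply the It\^o formula with forward and backward integrals \cite[Lemma 1.3]{PP}. The two second order terms cancel, and we get
$$
G(U_t)-G(U_0)=\frac1\sigma\int_0^tF(U_s)\,dB_s-\frac1\sigma\int_0^tF(U_s)\,\overleftarrow{d\tilde B}_s.
$$
So the density is proportional to
$$
e^{G(U_t)}\exp\Big(\frac1\sigma\int_0^tF(U_s)\,\overleftarrow{d\tilde B}_s-\frac1{2\sigma^2}\int_0^tF(U_s)^2ds\Big).
$$
Given $\Xi_t$, the second factor is an exponential local martingale in reversed time, so its conditional mean is at most $1$. The law of $\Xi_t$ is thus dominated by the proposed law, and hence equal to it.

For every initial state, the law of $\Xi_r$ is equivalent to $\mathbb W$. This implies that the invariant law is unique and ergodic, and that the ergodic theorem holds from every initial state.
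\end{proof}

Taking $f=F=\alpha+be^{-u}$ gives the growth rate of the positive solutions of (\ref{sdde}) for $b>0$:
$$
\lambda_1=\alpha+b\,\frac{\int_\R e^{-u}\exp\big(-b\sigma^{-2}e^{-u}-(u-\alpha r)^2/2\nu\big)\,du}{\int_\R\exp\big(-b\sigma^{-2}e^{-u}-(u-\alpha r)^2/2\nu\big)\,du}.
$$
This is (\ref{formula}) for $k=1$, obtained without Sections \ref{discrete}--\ref{spectrum}.

Finally, let $\mu$ be bounded and add a riskless asset with rate $\rho$. If a bounded predictable fraction $\varphi_t$ of the wealth is held in $S$, the logarithm of the wealth has drift $\rho+\varphi_t(\mu(U_t)-\rho)-\frac12\sigma^2\varphi_t^2$. This is largest for the feedback $\varphi_t=(\mu(U_t)-\rho)/\sigma^2$. By Theorem \ref{invariant}, the optimal long run growth rate is
$$
\rho+\frac1{2\sigma^2}\int_\R(\mu(u)-\rho)^2\,p(u)\,du.
$$

\end{document}
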